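# Cayley graphs on large groups with bounded commutator subgroup are hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for each natural number $m$, all but finitely many of the connected Cayley graphs on finite groups with commutator subgroup of order at most $m$ have a hamiltonian cycle. There is no restriction on the structure of the commutator subgroup, or on the valency.

## 1 Introduction

Let $G$ be a finite group with at least three elements. The connected Cayley graphs on $G$ are conjectured to be hamiltonian, and this is elementary when $G$ is abelian. Much of the work on the conjecture has therefore concerned groups whose commutator subgroup $G'$ is small. The main results of this kind are the following.

**Theorem 1.1.** *Every connected Cayley graph on $G$ has a hamiltonian cycle if any one of the following holds, where $p$ and $q$ are primes:*

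1. *$G'$ is cyclic of prime-power order* (Marušič [12], Durnberger [3, 4], Keating–Witte [6]);
2. *$G'$ is cyclic and $G$ is nilpotent* (Ghaderpour–Morris [5]);
3. *$G'$ is cyclic of order $p^\mu q^\nu$ and $|G|$ is odd* (Morris [13]);
4. *$|G'|=2p$ and $p$ is odd* (Morris [14]).

In each case $G'$ is cyclic, as it must be in order to lift a cycle from $G/G'$ with the Factor Group Lemma. We know of no comparable result that allows $G'$ to be an arbitrary group of a given order. A conjecture commonly attributed to Thomassen (see [9]) says that only finitely many connected vertex-transitive graphs are nonhamiltonian. In the present setting it becomes:

**Research Problem 1.2.** *Fix $m$. Show that there are only finitely many nonhamiltonian connected Cayley graphs on finite groups $G$ with $|G'|\le m$.*

We solve this problem for every $m$.

**Theorem 1.3.** *For every $m$ there exists $n_0$, such that if $G$ is a finite group with $|G'|\le m$ and $|G|\ge n_0$, then every connected Cayley graph on $G$ has a hamiltonian cycle.*

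The group $G'$ need not be abelian, or even solvable. We do not compute $n_0$, and we prove nothing about the groups of smaller order, so Theorem 1.3 does not contain Theorem 1.1.

**Corollary 1.4.**

1. *For every $k$, all but finitely many connected Cayley graphs on finite groups whose conjugacy classes have at most $k$ elements are hamiltonian.*
2. *For all $n$ in a set of natural density $1$, every connected Cayley graph on every nilpotent group of order $n$ is hamiltonian.*

*Proof.* (1) The order of $G'$ is bounded in terms of $k$ [16].

(2) Let $t(n)$ be the largest divisor of $n$ in which every prime has exponent at least $3$. Groups of order $p$ or $p^2$ are abelian, so $|G'|\le t(n)$ for any nilpotent group of order $n$. The sum of the reciprocals of all possible values of $t(n)$ converges. Hence the upper density of $\{n : t(n)>m\}$ tends to $0$ as $m\to\infty$. ∎

Recent work gives hamiltonian cycles in vertex-transitive graphs of prime-power order [11] (extending [18]), in Cayley graphs of order $pqrs$ [8], and in moderately dense Cayley graphs [1]. For general vertex-transitive graphs, cycles of nearly linear and of linear length are found in [9] and [10]. These results do not cover, for example, the cubic Cayley graphs on $F\times\mathbb Z_n$ with $F$ an arbitrary fixed finite group.

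Our starting point is the method of [5, 14], in which disjoint cycles are joined by connected sums along $4$-cycles, and a local alteration supplies a second candidate when the first one fails. Those connected sums are formed in $G/G'$. We form them in $G$ itself, where the necessary $4$-cycles usually do not exist. The main point (Proposition 4.3) is that *two adjacent* connected sums can nevertheless be simulated. We repeat a closed sequence of local alterations until its voltage, which is now a permutation, becomes trivial.

Several other ideas are borrowed. The patterns of §3 are the diagrams of Brauer [2], Lemma 3.7 is a sliding-block argument in the spirit of Wilson [17], and the grouping of edges into adjacent pairs is familiar from Xuong's work on maximum genus [19].

The proof is divided according to the orders of the generators in $G/G'$. The remaining sections are:

- §2 Some known results
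- §3 Assumptions, group theory, and connected sums
- §4 Construction of patches
- §5 Case with a generator of large order
- §6 Case with no generator of large order

## 2 Some known results

**Notation 2.1.**

- For $S\subseteq G$, the graph $\mathrm{Cay}(G;S)$ has vertex set $G$ and edges $\{g,gs\}$, for $g\in G$ and $s\in S$. The set $S$ need not be symmetric.
- The identity element is $e$, and $\overline g$ is the image of $g$ in $G/G'$.
- A generating set is *irredundant* if none of its proper subsets generates the group.

**Theorem 2.2** (Watkins [15]). *A finite connected regular graph of valency at least $3$ is $3$-connected if it is either vertex-transitive or edge-transitive.*

**Lemma 2.3** (a consequence of theorems of Mader and Win; see [9, §4.1]). *Every finite connected vertex-transitive graph has a spanning tree of maximum degree at most $3$.*

**Lemma 2.4** (Kotzig [7]). *If a connected simple graph has an even number of edges, then its edges can be partitioned into paths of length $2$.*

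## 3 Assumptions, group theory, and connected sums

**Assumptions 3.1.** We fix $m$. In the proof of Theorem 1.3, $G$ is a finite group with $|G'|\le m$, and $S$ is a generating set of $G$. Deleting generators only deletes edges, so we assume that $S$ is irredundant.

### 3.1 Basic group theory

We will often use the following fact. If $K$ is a finite normal subgroup with abelian quotient in any group, then $g^{|K|!}$ is central for every element $g$. Indeed, the conjugates of an element $x$ all lie in $xK$, so each orbit of $\langle g\rangle$ under conjugation has at most $|K|$ elements.

**Lemma 3.2.** *If $|S|\ge3$, there is a subset $S_0$ of $S$, such that $G'\subseteq\langle S_0\rangle$ and $3\le|S_0|\le3+2\log_2m$.*

*Proof.* Start with any three elements, and suppose $\langle S_0\rangle'\ne G'$. If $\langle S_0\rangle'$ is not normal, add an element of $S$ that does not normalize it. If it is normal, add two elements of $S$ whose commutator it does not contain. Either step enlarges $\langle S_0\rangle'$, so there are at most $\log_2m$ steps. ∎

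**Lemma 3.3.** *Given $R\ge2$ and $n$, there exists $n_1=n_1(m,R,n)$ with the following property. If $|\overline s|\ge n_1$ for some $s\in S$, then there exists $a\in S$, such that $|\overline a|>n$, and $\overline s\ne\overline a^{\,\kappa}$ whenever $s\in S\smallsetminus\{a\}$ and $2\le|\kappa|\le R$.*

*Proof.* Let $\lambda=1+\lfloor\log_2m\rfloor$ and $n_1=R^\lambda(n+R^\lambda+2)$. Choose $a_0\in S$ with $|\overline{a_0}|\ge n_1$. For as long as possible, choose $a_{i+1}\in S\smallsetminus\{a_i\}$ with $\overline{a_{i+1}}=\overline{a_i}^{\,\kappa}$ for some $2\le|\kappa|\le R$. For $i\le\lambda$, we have $|\overline{a_i}|\ge n+R^\lambda+2$.

Every $a_i$ is in $\langle a_0\rangle G'$, in which $\langle a_0\rangle$ has index at most $m$. By irredundance, this subgroup contains at most $\lambda$ elements of $S$. So if $a_\lambda$ is defined, then $a_i=a_j$ for some $i<j\le\lambda$. This gives $|\overline{a_i}|\le R^\lambda+1$, a contradiction. Thus the sequence stops earlier, and we let $a$ be its last term. ∎

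### 3.2 Connected sums

**Definition 3.4.** Let $F$ be a $2$-factor of a graph.

- A *window* is a finite set $\Omega$ of disjoint nontrivial paths in $F$, called *tracks*. Each track has a *left* end and a *right* end.
- A *pattern* is a partition of the $2|\Omega|$ ends into pairs. To *apply* a pattern, delete the tracks and join each pair by a new, possibly fictitious, path.
- A *patch* is a family of disjoint paths in the graph that together have the same vertices and the same ends as the tracks, and that use no edges of $F$ outside the tracks. It *realizes* the pattern given by the ends of its paths.

Replacing the tracks with a patch produces a genuine $2$-factor, whose cycles are those obtained by applying the pattern. We multiply patterns by applying them one after another along the tracks, from left to right. Our products never contain a closed loop.

**Notation 3.5.** In the following patterns, each track that is not mentioned has its own two ends paired.

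- For a pair of tracks $Q=\{\alpha,\beta\}$, the pattern $E_Q=E_{\alpha\beta}$ pairs the two left ends, and pairs the two right ends.
- $T_{\alpha\beta}$ pairs the left end of each of $\alpha,\beta$ with the right end of the other.
- For a cyclic sequence $C=(\omega_1,\dots,\omega_{2\ell})$ of distinct tracks, with $\ell\ge1$, the pattern $O_C$ pairs the left ends of $\omega_{2i-1}$ and $\omega_{2i}$, and the right ends of $\omega_{2i}$ and $\omega_{2i+1}$, for each $i$.

If $\Gamma$ is a graph with vertex set $\Omega$, then a *zigzag* of $\Gamma$ is a product $E_QE_{Q'}$, where $Q$ and $Q'$ are edges of $\Gamma$ with exactly one common vertex.

The pattern $E_Q$ is the connected sum of [5, Defn. 5.1], except that its two new edges need not exist in the graph. The next observations are immediate.

**Lemma 3.6.**

1. *If $\alpha$ and $\beta$ are on different cycles, then each of $E_{\alpha\beta}$ and $T_{\alpha\beta}$ unites these two cycles. An orientation of the new cycle restricts to an orientation of each old one. In the case of $E_{\alpha\beta}$, it traverses $\alpha$ and $\beta$ in opposite directions.*
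2. *Suppose $\alpha$ and $\beta$ are on the same cycle. If they are traversed in the same direction, then it remains a single cycle when $E_{\alpha\beta}$ is applied. If they are traversed in opposite directions, then it remains a single cycle when $T_{\alpha\beta}$ is applied.*

Call a pattern *simple*, with *cap* $Q$ and *cup* $Q'$, if it pairs the two left ends of $Q$, pairs the two right ends of $Q'$, and pairs every other left end with a right end. Such a pattern is described by a bijection $\Omega\smallsetminus Q\to\Omega\smallsetminus Q'$. For example, $E_Q$ is simple, and its bijection is the identity.

Suppose a simple pattern with cup $\{\beta,\gamma\}$ is followed by one with cap $\{\alpha,\beta\}$, where $\alpha\neq\gamma$. A path that arrives on $\alpha$ turns at the cap, goes back along $\beta$, turns at the cup, and leaves on $\gamma$. So the product is simple. Its bijection is obtained by composing the two given bijections with the *junction map* between them, which sends $\alpha$ to $\gamma$ and fixes the other tracks.

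**Lemma 3.7.** *Suppose $\Gamma$ is $3$-connected, $Q$ is an edge of $\Gamma$, and $\gamma,\delta\notin Q$ are distinct vertices with a common neighbour $\beta$. Then $E_QT_{\gamma\delta}$ is a product of zigzags.*

*Proof.* Take a shortest path $x_1,\dots,x_{r+1}=\beta$ from $Q$ to $\beta$ in $\Gamma-\{\gamma,\delta\}$. Write $Q=\{x_0,x_1\}$, and let $Q_i=\{x_i,x_{i+1}\}$. The product
$$E_{Q_0}E_{Q_1}\cdots E_{Q_r}\;E_{\beta\gamma}\,E_{\beta\delta}\;E_{Q_r}\cdots E_{Q_1}E_{Q_0}$$
has an even number of factors, and consecutive edges have exactly one common vertex. So it is a product of zigzags, and it is simple, with cap and cup $Q$.

The three junction maps in the middle send $\gamma\mapsto x_r$, then $\delta\mapsto\gamma$, then $x_r\mapsto\delta$. Together they interchange $\gamma$ and $\delta$. The junction maps before these fix $\gamma$ and $\delta$, and they are undone by the ones that come after. ∎

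**Proposition 3.8.** *Assume that*

- *$\Gamma$ is a $3$-connected graph on a window $\Omega$,*
- *the cycles of $F$ can be oriented so that every track is traversed from left to right, and*
- *if $\Gamma$ is bipartite, we are given a cyclic sequence $C$ as in Notation 3.5, whose consecutive terms are adjacent in $\Gamma$.*

*Then some product of zigzags, possibly preceded by $O_C$, unites all of the cycles that meet the window into a single cycle.*

*Proof.* Each pattern will be applied to a left portion of the window, and we then continue with the remaining portion. Colour each track by the cycle that contains it.

*Step 1. If there are at least three colours, then a product of zigzags reduces their number by two, by means of two unions as in Lemma 3.6(1).*

If some path of length $2$ in $\Gamma$ has three different colours, its zigzag suffices. So assume that there is no such path.

Choose two colours $A$ and $B$ that are joined by an edge. Since $\Gamma$ is connected and has a third colour, some endpoint $\beta$ of an $AB$-edge $\{\beta,\delta\}$ lies on an edge $\{\beta,\gamma\}$ that is not an $AB$-edge. By our assumption, $\gamma$ has the same colour as $\beta$. So $\gamma$ and $\delta$ have the colours $A$ and $B$, in some order.

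Let $D$ be a third colour. Since $\Gamma-\gamma$ is connected, it has an edge $Q$ with exactly one endpoint of colour $D$. We have $\delta\notin Q$, for otherwise $Q$ and $\{\beta,\delta\}$ would form a path with three colours. Now $E_QT_{\gamma\delta}$ performs two unions, and Lemma 3.7 applies.

*Step 2. Completion of the proof.*

Say that the $2$-factor is *balanced* if its cycles can be oriented so that tracks adjacent in $\Gamma$ always have opposite directions.

Assume first that $F$ is not balanced. By Lemma 3.6(1), it remains unbalanced as we repeat Step 1. So we may assume that exactly two colours remain. Choose an edge $Q=\{\alpha,\beta\}$ that joins them, and orient the single cycle obtained by applying $E_Q$. The tracks $\alpha$ and $\beta$ have opposite directions. By Lemmas 3.6(2) and 3.7, we are done if either

- an edge adjacent to $Q$ joins two tracks with the same direction, or
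- two tracks outside $Q$ have a common neighbour and opposite directions.

Suppose neither holds. Since $\Gamma-Q$ is connected, the failure of the second condition means that the direction is either constant on $\Gamma-Q$, or changes across every edge of $\Gamma-Q$. Both $\alpha$ and $\beta$ have neighbours outside $Q$, so the failure of the first condition shows that it is not constant. Hence the direction changes across every edge of $\Gamma$. This contradicts the fact that the $2$-factor is not balanced.

Now assume that $F$ is balanced, so $\Gamma$ is bipartite. If the number of colours is odd, repeat Step 1. If it is even, begin by applying $O_C$. This respects the balanced orientation, and multiplies the permutation that takes each vertex to its successor by a cycle of even length $2\ell$. So the number of cycles meeting the window becomes odd.

Each of these cycles meets the remaining portion of the window. Indeed, by the second hypothesis, a path that leaves the window at a left end next enters it at a right end. Therefore, repeating Step 1 completes the proof. ∎

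## 4 Construction of patches

We first work in an infinite group, and then transfer the patches to finite groups.

**Assumptions 4.1.** Let $K$ be a finite normal subgroup of a group $\widehat G$, such that $\widehat G/K$ is abelian, and let $a\in\widehat G$ have infinite order modulo $K$.

- Let $D=\langle a\rangle K$. The elements of $a^tK$ have *level* $t$.
- A *line* is a coset $x\langle a\rangle$, regarded as a two-way infinite path in which $xa$ is immediately to the right of $x$. Each coset of $D$ consists of $|K|$ lines.
- An element $s$ is *admissible* if $s\notin\langle a\rangle$, and $sK\ne a^\kappa K$ whenever $|\kappa|\ge2$.
- For admissible $s$, the *rungs* of type $s$ are the edges $\{y,ys\}$ with $y\in D$. Such a rung joins the pair of lines $Q(y,s)=\{y\langle a\rangle,ys\langle a\rangle\}$.

A pattern on a finite set of lines is *realized* if it is realized by a patch on finite segments of these lines, using only rungs and edges of lines. The element $z=a^{|K|!}$ is central, so multiplication by $z$ moves a patch to the right along the same lines. Hence any loop-free product of realized patterns is realized.

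**Lemma 4.2.** *If $s$ is admissible, then there exists $w\in D$, such that, for every $y\in D$, some simple pattern with cap $Q(y,s)$ and cup $Q(yw,s)$ is realized on the lines in $D\cup Ds$.*

*Proof.* Left multiplication by $D$ is transitive on the rungs of type $s$. So it suffices to find one patch with a simple pattern whose cap and cup both come from such rungs. If $sK=a^{-1}K$, we replace $s$ with $s^{-1}$, which has the same rungs.

*Case 1. Assume $s\in K$ or $s\notin D$.*

Define a permutation $\sigma$ of $D\cup Ds$ as follows. If $s\in K$, let $\sigma(y)=ys$. If $s\notin D$, let $\sigma$ interchange $y$ and $ys$ for each $y\in D$, and give $ys$ the same level as $y$. In either case, $\sigma$ preserves levels, has no fixed points, and moves each vertex along a rung.

The map $\varphi(y)=\sigma(y)a$ raises levels by $1$, and it permutes the finitely many $\langle z\rangle$-orbits in $D\cup Ds$. So some positive power $\varphi^N$ is multiplication by a power of $z$. Let
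$$u_i=\varphi^{i+1}\bigl(\sigma^{-1}(e)\bigr),\qquad v_i=\varphi^{i+1}(e).$$
Then $u_0=a$, $v_0=sa$, and $\sigma(u_{N-1})=v_{N-1}$. Let $r\ge0$ be minimal such that $\sigma(u_r)=v_r$ or $\sigma(v_r)=u_r$. Alter the lines as follows:

- Delete $\{e,u_0\}$ and $\{s,v_0\}$, and insert $\{e,s\}$.
- For $0\le i<r$, insert $\{u_i,\sigma(u_i)\}$ and $\{v_i,\sigma(v_i)\}$, and delete $\{\sigma(u_i),u_{i+1}\}$ and $\{\sigma(v_i),v_{i+1}\}$.
- Insert $\{u_r,v_r\}$.

For $i<r$, the four vertices $u_i,v_i,\sigma(u_i),\sigma(v_i)$ are distinct and have the same level. The paths that reach $\sigma(u_i)$ and $\sigma(v_i)$ from the left cross to $u_i$ and $v_i$, and then continue to the right. So we obtain a patch whose pattern is simple. Its cap comes from $\{e,s\}$, and its cup from $\{u_r,v_r\}$.

*Case 2. Assume $sK=aK$.*

Let $u_0=a$, $u_1=sa$, and $u_{i+2}=u_isa$, so $u_i$ has level $i+1$. With $h=sa$, we have
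$$u_{2i}^{-1}u_{2i+1}=h^{-(i+1)}\,s\,h^{i+1},$$
and some positive power of $h$ is central. So there is a minimal $r\ge0$ with $u_rs=u_{r+1}$. Alter the lines as follows:

- Delete $\{e,u_0\}$ and $\{s,u_1\}$, and insert $\{e,s\}$.
- For $0\le i<r$, insert $\{u_i,u_is\}$ and delete $\{u_is,u_{i+2}\}$.
- Insert $\{u_r,u_{r+1}\}$.

At most one edge is deleted between any two consecutive levels. The minimality of $r$, and the fact that $s\ne a$, show that no vertex loses both edges of its line.

Thus, for $i<r$, the path that reaches $u_is$ from the left steps back to $u_i$, and then goes on to $u_ia$. This vertex has the same level as $u_is$, but is different from it, so the path continues to the right. Again we obtain a patch with a simple pattern of the required kind. ∎

**Proposition 4.3.** *Let $s_1,\dots,s_k$ be admissible. Let $\Gamma$ be the graph whose vertices are the lines in $D\cup Ds_1\cup\dots\cup Ds_k$, and whose edges are the pairs $Q(y,s_i)$ with $y\in D$. Then every zigzag of $\Gamma$ is realized.*

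*Proof.* Let $w_i$ be the element that Lemma 4.2 provides for $s_i$. Form a finite digraph whose nodes are the pairs $P=(y\langle z\rangle,i)$ with $y\in D$. Such a node has *cap* $Q(y,s_i)$ and *cup* $Q(yw_i,s_i)$. Draw an arc from $P$ to $P'$ if the cup of $P$ and the cap of $P'$ have exactly one line in common.

Let $d_i$ be the number of nodes whose cap has exactly one line in common with $Q(y,s_i)$. Left multiplication by $D$ shows that $d_i$ is independent of $y$. So the node $(y\langle z\rangle,i)$ has outdegree $d_i$. The map $(y\langle z\rangle,i)\mapsto(yw_i\langle z\rangle,i)$ permutes the nodes, so the indegree of this node is also $d_i$. Therefore every arc lies on a directed cycle.

Now let $Q=\{\alpha,\beta\}$ and $Q'=\{\beta,\gamma\}$ be distinct edges of $\Gamma$. Choose a node $P$ with cap $Q$, and a node $P'$ with cup $Q'$. There is an arc from $P'$ to $P$, and hence a directed path from $P$ to $P'$. Multiplying the patterns of Lemma 4.2 along this path realizes a simple pattern with cap $Q$ and cup $Q'$. Let $g$ be its bijection.

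Let $j$ be the junction map from the cup $Q'$ to the cap $Q$, and let $q$ be the order of the permutation $j\circ g$. The product of $q$ copies of our pattern has cap $Q$, cup $Q'$, and bijection
$$g\circ(j\circ g)^{q-1}=j^{-1}.$$
This sends $\gamma$ to $\alpha$ and fixes the other tracks. So the product is exactly $E_QE_{Q'}$. ∎

In a finite group, we also call the cosets $x\langle a\rangle$ *lines*. When $|a|\ge3$ they form a $2$-factor. Tracks will be paths in this $2$-factor, directed from left to right by $a$.

**Corollary 4.4.** *There exists $R=R(m)\ge2$ with the following property. Suppose $G$ is finite, $|G'|\le m$, $a,s,s'\in G$, and $0\le j<m!$. Assume that*

- *$|\overline a|>R$,*
- *neither $\overline s$ nor $\overline{s'}$ is equal to $\overline a^{\,\kappa}$ with $2\le|\kappa|\le R$, and*
- *the lines $s\langle a\rangle$, $\langle a\rangle$, and $a^js'\langle a\rangle$ are distinct.*

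*Then there is a window with at most $R$ vertices, contained in $\langle a\rangle G'\{e,s,s'\}$, on which a patch in $\mathrm{Cay}(G;\{a,s,s'\})$ realizes $E_{\alpha\beta}E_{\beta\gamma}$. Here $\alpha,\beta,\gamma$ are tracks on these three lines, respectively.*

*Proof.* Suppose there is a counterexample $G_R$ for every $R$. By a diagonal argument, we may pass to a subsequence in which $j$ is constant, and each word in $a,s,s'$ is either eventually trivial or eventually nontrivial. Let $\widehat G$ be the quotient of the free group on $a,s,s'$ by the eventually trivial words, and let $K=\widehat G'$.

Any finite list of equations and inequations that holds in $\widehat G$ also holds in $G_R$ for large $R$ in the subsequence. Therefore $|K|\le m$, the element $a$ has infinite order modulo $K$, both $s$ and $s'$ are admissible, and the three lines are distinct in $\widehat G$.

Proposition 4.3 now provides a patch in $\widehat G$. It involves only finitely many vertices, so it can be copied into $G_R$ for large $R$ in the subsequence. This is a contradiction. ∎

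Zigzags perform connected sums in pairs. The next result will supply an odd number of them when this is needed.

**Proposition 4.5.** *There exists $R'=R'(m)$ with the following property. Suppose $G$ is finite, $|G'|\le m$, some subgroup of index $2$ contains $a$ but not $s$, and $|\overline a|>R'$. Let*
$$G_1=\langle a,sas^{-1}\rangle\qquad\text{and}\qquad U=G_1\cup G_1s.$$
*Then a patch in $\mathrm{Cay}(G;\{a,s\})$, on a window in $U$ with at most $R'$ vertices, unites all of the lines in $U$ into a single cycle.*

*Proof.* Let $\widehat G$ be the subgroup of $G\times\mathbb Z^2$ generated by $\widehat a=(a,(1,0))$ and $\widehat s=(s,(0,1))$. Assumptions 4.1 hold with $K=\widehat G'$, and $\widehat s$ is admissible. Let
$$\widehat G_1=\langle\widehat a,\widehat s\,\widehat a\,\widehat s^{-1}\rangle\qquad\text{and}\qquad\widehat U=\widehat G_1\cup\widehat G_1\widehat s,$$
with levels as in Case 1 of Lemma 4.2.

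The lines in $\widehat U$ form a connected component $\Gamma_1$ of the graph in Proposition 4.3. Patches can be restricted to a component, so every zigzag of $\Gamma_1$ is realized in $\widehat U$. The rungs at level $t$ give a perfect matching $\mu_t$ of $\Gamma_1$. The graph $\Gamma_1$ is bipartite, regular, and edge-transitive, and has at most $2m$ vertices.

Let $N$ be the image of $\widehat G_1\cap K$ in $G$. It is a normal subgroup of $G_1$ that is contained in $G'$, and the quotient is generated by $a$. Let $J=|G_1:N|\ge|\overline a|$. The sets $G_1$ and $G_1s$ are disjoint, so projection to $G$ maps the levels $0,\dots,J-1$ of $\widehat U$ bijectively onto $U$.

Thus, $U$ is obtained from this part of $\widehat U$ by identifying level $J$ with level $0$. The identification induces a permutation $\rho$ of the vertices of $\Gamma_1$, which is right multiplication by $a^J$ on $N\cup Ns$. It sends $\mu_{J+t}$ to $\mu_t$, so it is an automorphism of $\Gamma_1$. It preserves the two sides of $\Gamma_1$, and either is trivial or has no fixed points.

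Let $C$ be a component of $\mu_0\cup\mu_1$. It is an even cycle, or an edge that belongs to both matchings. We realize $O_C$ by deleting the edge between levels $0$ and $1$ on each line of $C$, and inserting the rungs between these lines at those two levels.

*Case 1. Assume $\Gamma_1$ has valency $1$.* Then $U$ consists of two lines, and $O_C$ is their connected sum.

*Case 2. Assume $\Gamma_1$ has valency $2$.* Then $\Gamma_1$ is an even cycle. Left multiplication by $\widehat a$ sends $\mu_t$ to $\mu_{t+1}$, so $\mu_0\ne\mu_1$, for otherwise all of the matchings would be equal. Hence $C=\Gamma_1$.

A reflection of $\Gamma_1$ that preserves the sides has fixed points, so $\rho$ is a rotation through an even number of steps. It therefore preserves $\mu_0$. The cycles in $U$ that result from applying $O_C$ correspond to the components of $\mu_1\cup\rho^{-1}(\mu_0)=\Gamma_1$. So there is only one.

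*Case 3. Assume $\Gamma_1$ has valency at least $3$.* Then $\Gamma_1$ is $3$-connected by Theorem 2.2. So Proposition 3.8 provides a realized pattern that unites all of the lines in $U$.

Finally, the graph on $\widehat U$ is determined by the sequence $(\mu_t)$, whose period divides $m!$. So there are only finitely many possibilities for this graph and for $\rho$. The size of the patch is therefore bounded in terms of $m$, and the patch fits in levels $0,\dots,J-1$ if $R'$ is large enough. ∎

## 5 Case with a generator of large order

**Notation 5.1.** Take $R$ and $R'$ from Corollary 4.4 and Proposition 4.5, and let
$$\Delta=2m+2,\qquad n=(3m\Delta+1)\,R\,(R+R')\,m!\,.$$
Let $n_1=n_1(m,R,n)$ be as in Lemma 3.3.

**Case 5.2.** *Assume $|\overline s|\ge n_1$ for some $s\in S$.*

*Proof.* Choose $a\in S$ as in Lemma 3.3. Let $\Lambda$ be the simple graph whose vertices are the lines $x\langle a\rangle$, with two lines adjacent if an edge of $\mathrm{Cay}(G;S)$ joins them. It is connected and vertex-transitive.

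We claim that it suffices to find a subgraph $Y$ of $\Lambda$, such that

1. $Y$ has maximum degree at most $\Delta$,
2. each component of $Y$ has an even number of edges, and
3. a single cycle is obtained by applying $E_{\alpha\beta}$ once for each edge of $Y$, no matter which tracks $\alpha$ and $\beta$ are used on the two lines of that edge, provided these applications are made at disjoint places.

In (3), we allow one patch from Proposition 4.5 to be applied first, on a window that the other tracks avoid.

To prove the claim, partition the edges of $Y$ into paths of length $2$, by Lemma 2.4. Since $a^{m!}$ is central, each of these paths is a left translate of a path
$$s\langle a\rangle,\quad\langle a\rangle,\quad a^js'\langle a\rangle,$$
with $s,s'\in(S\smallsetminus\{a\})^{\pm1}$ and $0\le j<m!$. So Corollary 4.4 provides a patch that performs the two corresponding connected sums. We only need to make the windows of these patches disjoint.

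Each window lies in the cosets of $\langle a\rangle G'$ that contain the three lines of its path. Such a coset has at most $m$ lines, and each line is on at most $\Delta$ of the paths. So each window shares a coset with at most $3m\Delta$ others, in addition to the window from Proposition 4.5.

Any patch can be translated by an element of the central subgroup $\langle a^{m!}\rangle$, which preserves every line and has order greater than $n/m!$. Each of the other windows rules out at most $R(R+R')$ of these translates. By the choice of $n$, we can therefore place the patches one at a time, so that their windows are disjoint. The result is a hamiltonian cycle, which proves the claim.

**Subcase 5.2.1.** *Assume $\Lambda$ has an odd number of vertices.*

Let $Y$ be a spanning tree of maximum degree at most $3$ (see Lemma 2.3). It has an even number of edges, and each of its connected sums unites two different cycles.

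**Subcase 5.2.2.** *Assume $\Lambda$ has an even number of vertices, and is not bipartite.*

Take a spanning tree of maximum degree at most $3$, and colour it properly with two colours. Some edge of $\Lambda$ joins two vertices of the same colour. Let $Y$ be the tree together with this edge, so $Y$ has an even number of edges.

By Lemma 3.6(1), the connected sums along the tree produce a single cycle, which traverses the lines of one colour from left to right, and those of the other colour from right to left. The remaining connected sum is applied to two tracks with the same direction. So it leaves a single cycle, by Lemma 3.6(2).

**Subcase 5.2.3.** *Assume $\Lambda$ has an even number of vertices, and is bipartite.*

The subgroup $G_+$ that preserves the two sides has index $2$. It contains $a$, but no other element of $S$. Choose $s\in S\smallsetminus\{a\}$, and define $G_1$ and $U$ as in Proposition 4.5. That proposition unites the lines in $U$ into one cycle.

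The translates $gU$, for $g\in G_+$, partition $G$. We call them *blocks*. Each block consists of an even number of lines, at most $2m$, and these induce a connected subgraph of $\Lambda$. Contracting the blocks yields a connected vertex-transitive graph. Choose a spanning tree of that graph with maximum degree at most $3$.

Let $Y$ consist of one edge of $\Lambda$ for each edge of this tree, together with a spanning tree of each block other than $U$. Then $Y$ is a forest of maximum degree at most $\Delta$. Each of its components consists of exactly one line of $U$ and some entire blocks, so it has an even number of edges. Each connected sum along $Y$ unites two different cycles, and only one cycle remains at the end. ∎

## 6 Case with no generator of large order

Only the following case remains in the proof of Theorem 1.3.

**Case 6.1.** *Assume $|\overline s|<n_1$ for every $s\in S$.*

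*Proof.* We have $|G|\le m\,n_1^{|S|}$. So, by taking $n_0$ large, we may assume that $|S|$ is as large as we like in terms of $m$.

Choose $S_0$ as in Lemma 3.2, and let $H=\langle S_0\rangle$. Then $H$ is normal, $G/H$ is abelian, and $|H|\le m\,n_1^{|S_0|}$ is bounded in terms of $m$. Fix $u\in S\smallsetminus S_0$. By the pigeonhole principle, there is a subset $S_1$ of $S\smallsetminus(S_0\cup\{u\})$, as large as we like, and an automorphism $\theta$ of $H$, such that
$$tyt^{-1}=\theta(y)\qquad\text{for all } t\in S_1 \text{ and } y\in H.$$
Let $L=2^{|S_1|}$.

**A $2$-factor.** By irredundance, the image of $S_1$ in the abelian group $G/\langle H,u\rangle$ generates a subgroup of order at least $L$. Every connected Cayley digraph on a finite abelian group has a directed hamiltonian path, obtained by adding one generator at a time and traversing the cosets in turn. Starting with the generators in $S_1$, we obtain a hamiltonian path $(t_1,\dots,t_{q-1})$ in $G/\langle H,u\rangle$, such that $t_i\in S_1$ for $i<L$.

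Let $g_i=t_1\cdots t_i$, and let $r=|\langle H,u\rangle:H|\ge2$. The cosets $g_iu^jH$ form an array, with rows $0\le i<q$ and columns $0\le j<r$. Travel down column $0$, and then return through the rows in reverse order, sweeping back and forth across columns $1,\dots,r-1$. This ends in row $0$, in column $1$ or $r-1$, each of which is adjacent to column $0$. So we have a hamiltonian cycle in $G/H$ that begins with $(t_1,\dots,t_{L-1})$.

Let $F$ be the $2$-factor of $\mathrm{Cay}(G;S)$ formed by the lifts of this cycle. The paths
$$(y,\ yg_1,\ \dots,\ yg_{L-1}),\qquad y\in H,$$
form a window. Every cycle of $F$ contains one of these tracks, and its lifted orientation traverses all of its tracks from left to right.

**Patches on the window.** Let $\widehat G=H\rtimes\langle a\rangle$, where $a$ has infinite order and $aya^{-1}=\theta(y)$. Assumptions 4.1 hold with $K=H$, and every element of $S_0$ is admissible.

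The map $ya^i\mapsto yg_i$ identifies the levels $0,\dots,L-1$ of $\widehat G$ with our window. It takes rungs of type $s\in S_0$ to edges of $\mathrm{Cay}(G;S)$, because
$$ya^is=y\,\theta^i(s)\,a^i\qquad\text{and}\qquad yg_is=y\,\theta^i(s)\,g_i.$$

The graph of Proposition 4.3 for the elements of $S_0$ is
$$\Gamma=\mathrm{Cay}\Bigl(H;\ \bigcup\nolimits_i\theta^i(S_0)\Bigr).$$
It is connected and vertex-transitive, with valency at least $|S_0|\ge3$. So it is $3$-connected, by Theorem 2.2. All of its zigzags are realized in $\widehat G$.

If $\Gamma$ is bipartite, choose $s\in S_0$, let $c=s\,\theta(s)^{-1}$, and let
$$C=\bigl(e,\ s,\ c,\ cs,\ \dots,\ c^{|c|-1},\ c^{|c|-1}s\bigr).$$
The terms are distinct, because the elements $c^i$ and $c^is$ lie on opposite sides of $\Gamma$. Consecutive terms are joined by rungs at levels $0$ and $1$, alternately. So $O_C$ is realized, just as in the proof of Proposition 4.5.

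Proposition 3.8 now provides a pattern that is realized in $\widehat G$ and unites all of the cycles of $F$. There are only finitely many possibilities for $(H,S_0,\theta)$, and for the way in which $F$ joins the ends of the tracks outside the window. So the number of levels needed for the patch is bounded in terms of $m$. If $n_0$ is large enough, then $L$ exceeds this bound, and the patch yields a hamiltonian cycle in $\mathrm{Cay}(G;S)$. ∎
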